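\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Fol}{\mathscr{F}_2(d+1,n)}
\newcommand{\Fam}{\mathcal{F}(\mathfrak{P},\lambda,d+1)}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
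\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}

\title[Components associated to the affine Lie algebra]{Components of the space of foliations associated to the affine Lie algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~C.~da Costa showed that certain families of two-dimensional foliations on $\PP^n$, given by representations of $\mathfrak{aff}(\CC)$, are dense in irreducible components of the space of foliations. We prove this theorem by a direct computation of a tangent space, using neither the local theory of quasi-homogeneous singularities nor deformations of vector bundles. The computation also shows that the space of foliations is smooth at the foliations in question. We then give a short proof of his description of the generalized Kupka components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

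Fix integers $n\geq 3$ and $d\geq 1$, and let $R$ be the radial vector field of $\CC^{n+1}$. Let $\cE$ be the vector space of $(n-2)$-forms $\Omega$ on $\CC^{n+1}$ with homogeneous coefficients of degree $d+2$ and with $i_R\Omega=0$. A form is \emph{integrable} if, away from its zero set $\Sing(\Omega)$, it can be written locally as $u\,df_1\wedge\cdots\wedge df_{n-2}$. The two-dimensional foliations of degree $d+1$ on $\PP^n$ are the points of the quasi-projective variety
\[
\Fol=\{[\Omega]\in\PP(\cE)\mid \Omega \text{ is integrable and } \codim\Sing(\Omega)\geq 2\}.
\]
We are concerned with the irreducible components of this variety found by Calvo-Andrade, Cerveau, Giraldo and Lins Neto \cite{CCGL} for $n=3$, and by da Costa \cite{dC} for every $n$.

Let $\fP=(p_1,\ldots,p_n)$ be a \emph{weight vector}, by which we mean that $p_1>\cdots>p_n$ are positive integers without a common factor, and let $\lambda\in\ZZ$. Writing $\partial_j=\partial/\partial x_j$, put
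\[
S=p_1x_1\partial_1+\cdots+p_nx_n\partial_n .
\]
The family $\Fam$ consists of the $[\Omega]\in\Fol$ whose restriction to some affine chart has the form
\begin{equation}\label{normal}
\omega=i_Si_X(dx_1\wedge\cdots\wedge dx_n),\qquad [S,X]=\lambda X,
\end{equation}
with $X$ a polynomial vector field. The origin of that chart is called $q_0$.

\begin{definition}
A singular point of a foliation in $\Fol$ is \emph{weakly generalized Kupka} (WGK) if the germ of the foliation there is defined by a form $\omega$ with $\codim\Sing(d\omega)\geq3$. It is \emph{generalized Kupka} (GK) if $\omega$ can be chosen so that $d\omega$ has at most an isolated zero. The foliation is called WGK, or GK, when all its singular points are.
\end{definition}

Our main purpose is to give a simple proof of the following result, which is \cite[Theorem A]{dC}.

\begin{thmA}
Suppose that $\lambda>0$ and that some $\cF\in\Fam$ is WGK and has a GK singularity at $q_0$. Then $\overline{\Fam}$ is an irreducible component of $\Fol$. The same conclusion holds if $\lambda\neq0$ and some $\cF\in\Fam$ is GK.
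\end{thmA}

The proof in \cite{dC} follows the one in \cite{CCGL}. It shows that a small deformation of $\cF$ is again WGK, that its tangent sheaf is therefore locally free, and that this sheaf still splits. The numbers $\fP$ and $\lambda$ are then recovered from Lins Neto's theorems \cite{LN} on the normal form and the stability of quasi-homogeneous singularities.

None of these steps occurs here. Up to a change of coordinates, $\Fam$ is cut out by one linear equation $i_\Sigma d\Omega=0$, where $\Sigma$ is a diagonal vector field. By a division lemma, a first-order deformation of $\Omega$ satisfies this equation for a first-order deformation of $\Sigma$. The latter can be made diagonal, and then a single monomial of $d\omega$ shows that it is a multiple of $\Sigma$. Beyond basic algebraic and analytic geometry, we use only the classical vanishing of $H^1(\cO)$ on the complement of a set of codimension three. The argument needs weaker hypotheses than those of Theorem A, and it also proves that $\Fol$ is smooth at $\cF$ (Theorem \ref{smooth}).

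The closest earlier argument is that of Cukierman and Pereira \cite{CP}. They prove that the splitting of the tangent sheaf is an open condition, assuming $\codim\Sing(d\Omega)\geq 3$ in codimension one and $\codim\Sing(\Omega)\geq3$ in higher codimension, and they apply this to representations of $\mathfrak{aff}(\CC)$ in \cite[\S5]{CP}. We take from them the idea of applying the de Rham--Saito division lemma \cite{Sa} to the linearized Pl\"ucker equation of $d\Omega$, after correcting the vector fields by multiples of $R$. Our proof of that lemma is also theirs. What we add is the passage from the division to the whole tangent space (Proposition \ref{tangent}), in which the elementary Lemma \ref{rigid} takes the place of the stability theorem of \cite{LN}.

The same setting gives a short proof of the second general theorem of \cite{dC}. An irreducible component of the form $\overline{\Fam}$ that contains a GK foliation is called a \emph{GK component}. Set $p_{n+1}=0$ and, for $1\leq k\leq n+1$,
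\begin{equation}\label{parameters}
\begin{gathered}
\tau=\lambda+p_1+\cdots+p_n,\qquad \tau_k=\tau-(n+d)p_k,\qquad \lambda_k=\lambda-(d-1)p_k,\\
\overline p_k=p_1-p_{n+2-k},\qquad \overline\fP=(\overline p_1,\ldots,\overline p_n),\qquad \overline\lambda=(d-1)p_1-\lambda .
\end{gathered}
\end{equation}
(In \cite{dC} the symbols $\tau_1$ and $\lambda_1$ have the opposite sign.)

\begin{thmB}
Let $\fL$ be a weight vector and $\mu\in\ZZ$. The variety $\overline{\cF(\fL,\mu,d+1)}$ is a GK component if and only if it equals $\overline{\Fam}$ for a weight vector $\fP$ and an integer $\lambda>0$ with the following properties.
\begin{enumerate}[(a)]
\item Some member of $\Fam$ has a GK singularity at $q_0$.
\item There are $\epsilon_2\leq\cdots\leq\epsilon_n$ in $\{-1,0,1\}$, with nonnegative sum and at most one of them zero, such that for $k=2,\ldots,n$
\[
p_{k+\epsilon_k}+\lambda=dp_k,\qquad\text{and}\qquad \tau_k\neq0\ \text{ if }\ \epsilon_k\neq0 .
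\]
\end{enumerate}
In that case $(\fL,\mu)$ is either $(\fP,\lambda)$ or $(\overline\fP,\overline\lambda)$.
\end{thmB}

\begin{remark}
This is \cite[Theorem B]{dC} with its two cases merged. For $\epsilon_k=-1,0,1$, the equation in (b) is written there as $c_{k-1,k-1}$, $\lambda=p_k(d-1)$ and $c_{k-1,k}$, respectively. Case (b.1) is the one where no $\epsilon_k$ is zero and $i$ of them equal $-1$, and case (b.2) is the one where $\epsilon_i=0$. In both, the upper bound imposed on $i$ says that $\sum\epsilon_k\geq0$. We do not repeat the arithmetic by which \cite{dC} turns Theorem B into explicit lists for $n=3,4$. For later work on these components when $n=3$, see \cite[\S4]{dCLP}.
\end{remark}

Section 2 contains two lemmas and the linear equation of the family. Theorem A is proved in Section 3, and Theorem B in Section 4.

\section{Preliminaries}

\subsection{Diagonal symmetries of a quasi-homogeneous vector field}
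A \emph{diagonal} vector field $D=\sum a_ix_i\partial_i$ acts on monomial vector fields by
\begin{equation}\label{monomial}
[D,x^\alpha\partial_j]=\Big(\sum_i\alpha_ia_i-a_j\Big)\,x^\alpha\partial_j .
\end{equation}
Likewise, the Lie derivative $L_D$ is diagonal in the basis of monomial forms.

\begin{lemma}\label{rigid}
Let $Y$ be a polynomial vector field on $\CC^n$ with $[S,Y]=\lambda Y$, $\lambda>0$, which does not vanish identically on any coordinate axis. If $D$ is diagonal and $[D,Y]\in\CC Y$, then $D\in\CC S$.
\end{lemma}

\begin{proof}
After subtracting a multiple of $S$ from $D=\sum a_ix_i\partial_i$, we have $[D,Y]=0$. Choose $i$ so that $c=|a_i|/p_i$ is maximal. By hypothesis $Y$ contains a monomial $x_i^m\partial_j$, and \eqref{monomial} gives $mp_i=p_j+\lambda$ and $ma_i=a_j$. Hence
\[
c\,(p_j+\lambda)=m|a_i|=|a_j|\leq c\,p_j .
\]
So $c=0$, that is, $D=0$.
\end{proof}

\subsection{Division of bivector fields}
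Let $V$ be $\CC^m$ or a ball in $\CC^m$, and let $U\subset V$ be the complement of a closed analytic set of codimension at least three. Then holomorphic functions on $U$ extend to $V$, and $H^1(U,\cO)=H^1(V,\cO)=0$ \cite{Sch}. The next lemma is a case of the de Rham--Saito lemma, proved as in \cite[\S3]{CP}.

\begin{lemma}\label{division}
Let $X_1,\ldots,X_r$ be holomorphic vector fields on $V$ such that the zero set of $\xi=X_1\wedge\cdots\wedge X_r$ has codimension at least three. If $\beta$ is a holomorphic bivector field with $\xi\wedge\beta=0$, then $\beta=\sum X_i\wedge B_i$ for some holomorphic vector fields $B_i$ on $V$.
\end{lemma}

\begin{proof}
Near a point of $U=\{\xi\neq0\}$, complete the $X_i$ to a frame. In this frame we see that local solutions $(B_i)$ exist, and that two of them differ by $(\sum_jc_{ij}X_j)_i$ for a unique symmetric holomorphic matrix $(c_{ij})$, which can be arbitrary. Since $H^1(U,\cO)=0$, the local solutions can be corrected so that they glue on $U$. The resulting fields extend to $V$.
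\end{proof}

If $\beta$ and the $X_i$ are homogeneous, then by taking homogeneous parts we may assume that $B_i$ is homogeneous of degree $\deg\beta-\deg X_i$.

\subsection{A linear equation for the family}
We use coordinates $x_1,\ldots,x_{n+1}$ on $\CC^{n+1}$ and regard $S$ as a vector field there. Every $\Omega\in\cE$ satisfies Euler's relation
\begin{equation}\label{euler}
i_Rd\Omega=L_R\Omega=(n+d)\,\Omega .
\end{equation}
Define
\[
\Sigma=S-\frac{\tau}{n+d}\,R,\qquad W=\{\Omega\in\cE\mid i_\Sigma d\Omega=0\}.
\]
The eigenvalues of $\Sigma$ are pairwise distinct. By \eqref{euler}, the equation $i_\Sigma d\Omega=0$ reads $i_Sd\Omega=\tau\Omega$, and contracting it with $R$ gives $i_S\Omega=0$. Therefore
\begin{equation}\label{W}
W=\{\Omega\in\cE\mid i_S\Omega=0,\ L_S\Omega=\tau\Omega\}.
\end{equation}

Let $E_k=\{x_k=1\}$ be the $k$-th affine chart, $q_k$ its origin and $\nu_k$ its standard volume form. The field $S_k=S-p_kR$ is tangent to $E_k$, where it is diagonal with the nonzero eigenvalues $p_j-p_k$, $j\neq k$. Given $\Omega\in W$, put $\omega_k=\Omega|_{E_k}$ and define the vector field $Y_k$ by $d\omega_k=i_{Y_k}\nu_k$. From \eqref{W} we get $i_{S_k}\omega_k=0$ and $L_{S_k}\omega_k=\tau_k\omega_k$. Since $\tau_k-\tr S_k=\lambda_k$, it follows that
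\begin{equation}\label{charts}
\tau_k\,\omega_k=i_{S_k}i_{Y_k}\nu_k,\qquad [S_k,Y_k]=\lambda_kY_k .
\end{equation}
The linear part of the identity $i_{S_k}\omega_k=0$ shows that $\omega_k(q_k)=0$. The eigenvalues of $S_k$ on $E_k$ are all positive for $k=n+1$ and all negative for $k=1$. So $L_{S_k}\omega_k=\tau_k\omega_k$ gives
\begin{equation}\label{signs}
\tau>0>\tau_1\qquad\text{whenever } W\neq0 .
\end{equation}
For $k=n+1$ we simply write $E$, $\omega$, $Y$ and $q_0$.

\begin{prop}\label{family}
The members of $\Fam$ are the classes $[g^*\Omega]$, where $g\in\GL_{n+1}(\CC)$, $\Omega\in W$ and $\codim\Sing(\Omega)\geq2$. Moreover, $\Fam=\cF(\overline\fP,\overline\lambda,d+1)$.
\end{prop}

\begin{proof}
Suppose that $\Omega\in\cE$ has the form \eqref{normal} on $E$. Then $i_S\Omega$ and $L_S\Omega-\tau\Omega$ restrict to zero on $E$. They are homogeneous and annihilated by $i_R$, so they vanish and $\Omega\in W$. Conversely, if $0\neq\Omega\in W$, then \eqref{charts} and \eqref{signs} give \eqref{normal} with $X=Y/\tau$. In particular $\Omega$ is integrable, by Frobenius' theorem. Finally, reversing the order of $x_1,\ldots,x_{n+1}$ takes $-\Sigma$ to the field $\Sigma$ of the pair $(\overline\fP,\overline\lambda)$.
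\end{proof}

For $[\Omega]\in\Fol$, let $N\subset\PP^n$ be the projectivization of $\Sing(d\Omega)$. Locally, $\Omega$ is a unit times the pull-back of any form $\omega'$ defining the foliation. Together with \eqref{euler}, this gives, on the domain of $\omega'$,
\begin{equation}\label{N}
N=\Sing(\omega')\cap\Sing(d\omega').
\end{equation}
For $\Omega\in W$, we conclude from \eqref{charts} that
\begin{equation}\label{NY}
N\cap E_k=\Sing(Y_k)\qquad\text{if }\tau_k\neq0 .
\end{equation}

\section{First-order deformations}

For $\eta\in\cE$, define the bivector field $\pi_\eta$, homogeneous of degree $d+1$, by
\[
d\eta=i_{\pi_\eta}\nu,\qquad \nu=dx_1\wedge\cdots\wedge dx_{n+1}.
\]
Our sign convention is such that $i_Ad\eta=i_{A\wedge\pi_\eta}\nu$ for every vector field $A$. If $\Omega$ is integrable, then $d\Omega=du\wedge df_1\wedge\cdots\wedge df_{n-2}$ is decomposable at a general point, and hence so is $\pi_\Omega$. Thus $\Fol$ is contained in the projectivization of the cone
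\[
Q=\{\Omega\in\cE\mid \pi_\Omega\wedge\pi_\Omega=0\}.
\]
The Zariski tangent space of $Q$ at $\Omega$ is contained in
\[
T_\Omega=\{\eta\in\cE\mid\pi_\Omega\wedge\pi_\eta=0\}.
\]

\begin{prop}\label{tangent}
Let $\lambda>0$ and $\Omega\in W$. Assume that $\codim\Sing(d\Omega)\geq3$ and that $Y$ does not vanish identically on any coordinate axis of $E$. Then for every $\eta\in T_\Omega$ there is a linear vector field $C$ such that $\eta-L_C\Omega\in W$.
\end{prop}

\begin{proof}
\emph{Step 1: $\Sigma$ deforms with $\Omega$.} We have $\Sigma\wedge\pi_\Omega=0$, and $\Sigma$ vanishes at most on a line, which has codimension $n\geq 3$. By Lemma \ref{division}, $\pi_\Omega=\Sigma\wedge Z$ with $Z$ homogeneous of degree $d$. Now $\Sigma\wedge Z\wedge\pi_\eta=0$, so the same lemma gives $\pi_\eta=A\wedge Z+\Sigma\wedge B$ with $A$ linear. Hence $\Sigma\wedge\pi_\eta=-A\wedge\pi_\Omega$, that is,
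\[
i_\Sigma d\eta=-i_Ad\Omega .
\]

\emph{Step 2: the deformation can be made diagonal.} As the eigenvalues of $\Sigma$ are distinct, \eqref{monomial} lets us write $A=D+[C,\Sigma]$ with $D$ diagonal and $C$ linear. Applying $L_C$ to $i_\Sigma d\Omega=0$ gives $i_\Sigma dL_C\Omega=-i_{[C,\Sigma]}d\Omega$. So $\eta'=\eta-L_C\Omega\in\cE$ satisfies
\begin{equation}\label{key}
i_\Sigma d\eta'=-i_Dd\Omega .
\end{equation}

\emph{Step 3: $D$ is a multiple of $\Sigma$.} Differentiating \eqref{key} gives $L_\Sigma d\eta'=-L_Dd\Omega$, so $L_Dd\Omega$ is in the image of $L_\Sigma$. It is also in the kernel, because $[D,\Sigma]=0$ and $L_\Sigma d\Omega=0$. Since $L_\Sigma$ is diagonalizable, $L_Dd\Omega=0$.

Let $a$ be the last eigenvalue of $D$. The diagonal field $D-aR$ is tangent to $E$, and its Lie derivative multiplies $d\Omega$, hence also $d\omega$, by a constant. Thus $[D-aR,Y]\in\CC Y$, and Lemma \ref{rigid} gives $D-aR\in\CC S$. We can therefore write $D=c\Sigma+bR$. Then $0=L_Dd\Omega=b(n+d)\,d\Omega$, so $b=0$.

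The right-hand side of \eqref{key} is now zero, which means that $\eta'\in W$.
\end{proof}

\begin{thm}\label{smooth}
Let $\Omega$ be as in Proposition \ref{tangent}, with $\codim\Sing(\Omega)\geq2$. Then $\overline{\Fam}$ is an irreducible component of $\Fol$. Furthermore, $\Fol$ is smooth at $[\Omega]$, and $\Fam$ contains a neighbourhood of $[\Omega]$ in it.
\end{thm}

\begin{proof}
Consider the map
\[
\Phi:\GL_{n+1}(\CC)\times W\longrightarrow Q,\qquad \Phi(g,\Omega')=g^*\Omega',
\]
and let $M$ be the closure of its image, an irreducible cone. The image of $d\Phi$ at $(\mathrm{id},\Omega)$ consists of the forms $L_C\Omega+\eta'$ with $C$ linear and $\eta'\in W$. By Proposition \ref{tangent} it contains $T_\Omega$. Hence
\[
\dim T_\Omega\leq\rank d\Phi_{(\mathrm{id},\Omega)}\leq\dim M\leq\dim_\Omega Q\leq\dim T_\Omega ,
\]
and equality holds throughout. So $M$ is an irreducible component of $Q$, the variety $Q$ is smooth at $\Omega$, and $\Phi$ is a submersion at $(\mathrm{id},\Omega)$. By Proposition \ref{family}, $\Fam$ is the part of the projectivized image of $\Phi$ where the Zariski open condition $\codim\Sing\geq2$ holds. The three assertions now follow from the inclusions $\Fam\subset\Fol\subset\PP(Q)$.
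\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that $\lambda>0$. Choose coordinates in which the chart of \eqref{normal} is $E$, so that $\cF=[\Omega]$ with $\Omega\in W$. Since $\cF$ is WGK, \eqref{N} gives $\codim\Sing(d\Omega)\geq3$. Since $q_0$ is GK, \eqref{N} shows that it is not an accumulation point of $N$. By \eqref{signs} and \eqref{NY} we have $N\cap E=\Sing(Y)$, so this set contains no coordinate axis. Theorem \ref{smooth} applies.

Now let $\cF$ be GK and $\lambda\neq0$. If $\lambda<0$, then $\overline\lambda>0$, so by Proposition \ref{family} we may assume that $\lambda>0$. The foliation $\cF$ is WGK and its singular point $q_0$ is GK, so we are in the previous case.
\end{proof}

\section{Describing the GK components}

As in \cite{dC}, we prove Theorem B by examining the points $q_k$ and using the flow of $S$. The normal form theorem used there is replaced by the following lemma.

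\begin{lemma}\label{mixed}
Let $D=\sum a_jx_j\partial_j$ have real eigenvalues, some positive and some negative. If a holomorphic vector field $X$ has an isolated zero at the origin and $[D,X]=\kappa X$ with $\kappa\in\mathbb{R}$, then $\kappa=0$.
\end{lemma}

\begin{proof}
Otherwise, changing the sign of $D$ if necessary, we have $\kappa<0$. Let $P$ be the span of the axes with $a_j>0$, and let $a$ be the least positive eigenvalue. Suppose that the $j$-th component of $X$ is not identically zero on $P$. As it has no constant term, \eqref{monomial} gives $a_j+\kappa\geq a$, and so $a_j>a$. Thus $\Sing(X)\cap P$ is defined in $P$ by fewer than $\dim P$ equations, and the origin is not isolated in it.
\end{proof}

\begin{lemma}\label{open}
The GK condition at a point does not depend on the local defining form. The GK foliations form an open subset of $\Fol$ in the Euclidean topology.
\end{lemma}

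\begin{proof}
Let $\omega'$ be a defining form at a singular point $p$, and let $u$ be a unit. If $d\omega'(p)\neq0$, then $d(u\omega')(p)\neq0$. Suppose that $p$ is an isolated zero of $d\omega'=i_{Y'}(dx_1\wedge\cdots\wedge dx_n)$. Integrability gives $i_{Y'}\omega'=0$. By Lemma \ref{division} with $r=1$, there is a vector field $X$ with $\omega'=i_Xd\omega'$. Then $L_Xd\omega'=d\omega'$, so the flow of $X$ preserves $\Sing(d\omega')=\{p\}$, and $X(p)=0$. The operator $u+du\wedge i_X$ is therefore invertible near $p$. It sends $d\omega'$ to $d(u\omega')$, so these two forms have the same zeros.

For a GK foliation, cover $\PP^n$ by finitely many balls in affine charts such that, for each ball, either the defining form has no zero on its closure or its differential has no zero on its boundary. Both properties persist under small perturbations. The second implies that the differential has finitely many zeros in the ball, since a compact analytic subset of a ball is finite.
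\end{proof}

The next proposition, whose content is also due to da Costa, deals with the uniqueness of the parameters and with one degenerate case.

\begin{prop}\label{unique}
Assume that $\Fam$ is not empty.
\begin{enumerate}[(a)]
\item If $(d,\lambda)\neq(1,0)$ and $\overline{\cF(\fL,\mu,d+1)}=\overline{\Fam}$, then $(\fL,\mu)$ is $(\fP,\lambda)$ or $(\overline\fP,\overline\lambda)$.
\item If $(d,\lambda)=(1,0)$, then $\overline{\Fam}$ is not an irreducible component.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with two observations. For $\Omega\in W$ we have $\pi_\Omega=\Sigma\wedge Z$ by Lemma \ref{division}. Since $L_S\pi_\Omega=\lambda\pi_\Omega$, we may discard monomials of $Z$ and assume that $[S,Z]=\lambda Z$. When $d=1$, the linear field $Z$ is then strictly triangular if $\lambda\neq0$ and diagonal if $\lambda=0$.

Next, let $[\Omega]\in\Fol$ satisfy $\pi_\Omega=X_1\wedge X_2$, with $X_1$, $X_2$ homogeneous of degrees $1$, $d$. If $A$ is linear and $i_Ad\Omega=0$, then
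\begin{equation}\label{span}
A=aX_1+bX_2,\qquad a,b\in\CC,\qquad b=0\ \text{ if }d\geq2 .
\end{equation}
Indeed, the coefficients $a$ and $b$ are holomorphic outside $\Sing(d\Omega)\subset\Sing(\Omega)$, hence entire, and they are homogeneous of degrees $0$ and $1-d$.

(a) The two families are constructible and have the same closure, so they have a common member $[\Omega]$, which we may take with $\Omega\in W$. Then $i_Ad\Omega=0$ for a conjugate $A$ of the field $\Sigma$ of the pair $(\fL,\mu)$. By \eqref{span}, $A=a\Sigma+bZ$ has the same eigenvalues as $a\Sigma$. The differences of the eigenvalues generate the group $\ZZ$, both for $A$ and for $\Sigma$, so $a=\pm1$. The spectrum of $\Sigma$ determines $(\fP,\lambda)$, and that of $-\Sigma$ corresponds to $(\overline\fP,\overline\lambda)$. This proves (a).

(b) Let $\mathfrak h$ be the $n$-dimensional space of traceless diagonal fields. For $D,D'\in\mathfrak h$, the form $\Omega_{D,D'}=i_Ri_Di_{D'}\nu$ is integrable and its differential is $(n+1)\,i_Di_{D'}\nu$. By \eqref{euler} and the first observation, every element of $W$ is of this kind. So the foliations $[g^*\Omega_{D,D'}]$ form an irreducible set containing $\cF(\fP,0,2)$. If $\overline{\cF(\fP,0,2)}$ were a component, a general $\Omega_{D,D'}$ would thus be a limit of forms $g_m^*\Omega_m$ with $\Omega_m\in W$.

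Let $A\neq0$ be a limit point of the linear fields $g_m^*\Sigma/\|g_m^*\Sigma\|$. Then $i_Ad\Omega_{D,D'}=0$, and $A$ has the same eigenvalues as a multiple of $\Sigma$. By \eqref{span}, $A$ lies in the plane $\langle D,D'\rangle$. In particular $A$ is diagonal, so this plane contains a field obtained from $\Sigma$ by permuting its eigenvalues. But a general plane in $\mathfrak h$ avoids these finitely many nonzero fields, since $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The last assertion is Proposition \ref{unique}(a).

\emph{Necessity.} Start with $(\fP,\lambda)=(\fL,\mu)$. By Proposition \ref{unique}(b), $(d,\lambda)\neq(1,0)$. By Lemma \ref{open}, the dense constructible subset $\Fam$ of the component contains a GK foliation $[\Omega]$, and we may take $\Omega\in W$. Each $q_k$ is a singular point, hence a GK one.

Fix $k\in\{2,\ldots,n\}$. If $Y_k(q_k)=0$, then Lemma \ref{mixed} applied to $S_k$ and $Y_k$ gives $\lambda_k=0$, that is, $p_k+\lambda=dp_k$. If $Y_k(q_k)\neq0$, then $i_{S_k}i_{Y_k}\nu_k$ has a nonzero linear part, so $\tau_k\neq0$ by \eqref{charts}. Also, $Y_k$ contains a monomial $\partial_j$ with $j\neq k$, so $\lambda_k=p_k-p_j$, that is, $p_j+\lambda=dp_k$. In both cases there is an integer $\epsilon_k$ such that
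\[
p_{k+\epsilon_k}+\lambda=dp_k,\qquad\text{and}\qquad\tau_k\neq0\ \text{ if }\ \epsilon_k\neq0 .
\]

These equations show that $k\mapsto k+\epsilon_k$ is a strictly increasing map from $\{2,\ldots,n\}$ to $\{1,\ldots,n+1\}$. Hence $-1\leq\epsilon_2\leq\cdots\leq\epsilon_n\leq1$. The equality $\epsilon_k=0$ means that $\lambda=(d-1)p_k$, which holds for at most one $k$ because $(d,\lambda)\neq(1,0)$. Passing to $(\overline\fP,\overline\lambda)$ replaces $\epsilon_k$ by $-\epsilon_{n+2-k}$ and $\tau_k$ by $-\tau_{n+2-k}$, so we may assume that $\sum\epsilon_k\geq0$. This is (b). Since $n\geq3$, it forces $\epsilon_n=1$, whence $\lambda=dp_n>0$. Condition (a) holds because the foliation is GK.

\emph{Sufficiency.} Fix $k\in\{2,\ldots,n\}$. We claim that the Zariski open set
\[
U_k=\{\Omega\in W\mid Y_k(q_k)\neq0\ \text{ or }\ \det DY_k(q_k)\neq0\}
\]
is not empty. Take
\[
Z=x_k^d\,\partial_{k+\epsilon_k}\quad\text{if }\epsilon_k\neq0,\qquad\qquad Z=x_k^{d-1}\sum_{j\neq k}a_jx_j\partial_j\quad\text{if }\epsilon_k=0 .
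\]
By (b) we have $[S,Z]=\lambda Z$, so $i_Ri_Si_Z\nu\in W$ by \eqref{W}. For this form $\omega_k=\pm i_{S_k}i_Z\nu_k$, and Cartan's formula on $E_k$ gives
\[
Y_k=\pm\big(\tau_kZ-\dive(Z)\,S_k\big).
\]
In the first case $Y_k(q_k)=\pm\tau_k\partial_{k+\epsilon_k}\neq0$. In the second, $Y_k$ is diagonal with eigenvalues $\pm\big(\tau_ka_j-(p_j-p_k)\sum_la_l\big)$, and these are all nonzero for a general choice of the $a_l$. The claim follows.

By (a) and the proof of Lemma \ref{open}, there is a nonempty Euclidean open subset of $W$ whose elements define foliations with a GK singularity at $q_0$. It meets the dense set $U_2\cap\cdots\cap U_n$. For $\Omega$ in the intersection, the points $q_2,\ldots,q_n$ and $q_{n+1}=q_0$ are GK. By \eqref{N}, none of them is an accumulation point of $N$.

The set $N$ is invariant under the action $t\cdot x=(t^{p_1}x_1:\cdots:t^{p_{n+1}}x_{n+1})$ of $\CC^*$. If $x$ has at least two nonzero coordinates, then $t\cdot x$ tends to some $q_k$ with $k\geq2$ as $t\to0$, without reaching it. So $x\notin N$, and $N\subset\{q_1,\ldots,q_{n+1}\}$. The singular points outside $N$ are GK by \eqref{N}. So is $q_1$, because $\Sing(Y_1)=N\cap E_1$ is finite by \eqref{signs} and \eqref{NY}. Thus $[\Omega]$ is a GK foliation, and $\overline{\Fam}$ is a GK component by Theorem A.
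\end{proof}

\end{document}
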